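\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\acal}{{\mathcal A}}
\newcommand{\vcal}{{\mathcal V}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Leb}{\operatorname{Leb}}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\newenvironment{exam}{\medskip\noindent{\it Example:\/} }{\medskip}

\title[Distribution laws for toric eigenfunctions]{Distribution laws for arbitrary sequences of toric eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

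\begin{document}

\begin{abstract}
We find the distribution laws of the joint eigenfunctions of the torus action on a projective toric variety, smooth or singular, for every invariant K\"ahler metric and along every sequence of joint eigenvalues. The Gaussian law of Shiffman, Tate and Zelditch holds exactly when the classical torus is large in every direction on the scale $N^{-1/2}$. All other limit laws are built from monomials in Bargmann--Fock spaces of affine toric varieties. On a smooth variety these laws are universal, and we prove them uniformly in the eigenvalue and the level, with the optimal remainder. On every singular variety, some of them depend on the metric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The monomials on a toric variety are the basic examples of integrable eigenfunctions in the holomorphic representation. Shiffman, Tate and Zelditch \cite{STZ} discovered that on a smooth variety their values obey a universal law along rays of joint eigenvalues. In this paper we remove both the restriction to rays and the smoothness hypothesis, and we determine how far universality extends.

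Let $P\subset\R^m$ be an $m$-dimensional lattice polytope, $M$ its normal toric variety, and $L\to M$ its line bundle, which we assume to be very ample. Fix any ${\bf T}^m$-invariant Hermitian metric on $L$ with positive curvature $\omega\in c_1(L)$. At singular points this has the usual meaning: in a local embedding, the local weights are restrictions of smooth strictly plurisubharmonic functions. Volumes are taken with respect to $\omega^m/m!$, and $\mu:M\to P$ is the moment map. For $\al\in NP\cap\Z^m$, let $\phi_\al\in H^0(M,L^N)$ be the $L^2$-normalized monomial of weight $\al$. Its peak value, its distribution function and its rescaled distribution function are
\[
\Pi_\al=\sup|\phi_\al|^2,\qquad D_\al(t)=\vol\{|\phi_\al|^2>t\},\qquad F_\al(s)=\Pi_\al D_\al(\Pi_\al e^{-s}).
\]
Note that $\int_0^\infty e^{-s}F_\al(s)\,ds=1$. In this notation, the scaling law of \cite{STZ} reads
\begin{equation}\label{stz}
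F_{\al_N}(s)\to\frac{s^{d/2}}{\Gamma(d/2+1)}.
\end{equation}
It is proved there for smooth $M$ with a pulled-back Fubini--Study metric, in two cases. Either $\al_N=Nx+O(1)$ with $x$ interior to $P$, and $d=m$; or $\al_N=N\al$ with $\al$ in an open face of codimension $r$, and $d=m+r$.

For general $\al$, the relevant quantity is the shape of the torus $\mu^{-1}(\al/N)$. Let $A(x)$ be the Gram matrix on $\mu^{-1}(x)$ of the generators of the action, normalized as in \S\ref{s-pot}. Put
\[
H_\al=NA(\al/N),\qquad \eta_\al=\text{the least eigenvalue of }H_\al .
\]
Our first result gives all orders of magnitude. The constants implied by $\asymp$ and $O$ never depend on $N$, $\al$ or $s$.

\begin{theo}\label{order}
For all $\al\in NP\cap\Z^m$ and $0<s\le N$,
\[
\Pi_\al\asymp\frac{N^m}{\det(I+H_\al)^{1/2}},\qquad
F_\al(s)\asymp s^{m/2}\left(\frac{\det(sI+H_\al)}{\det(I+H_\al)}\right)^{1/2}.
\]
For $t>0$ and $N\ge N_0(t)$,
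\[
D_\al(t)\asymp N^{-m}(\log N)^{m/2}\det\big(H_\al+(\log N)I\big)^{1/2}.
\]
\end{theo}

Next we find the exact range of the Gaussian law.

\begin{theo}\label{gauss}
If $\eta_\al\ge 1+s$, then
\[
F_\al(s)=\frac{s^{m/2}}{\Gamma(m/2+1)}\left[1+O\Big(\frac{1+s}{\eta_\al}\Big)\right].
\]
A sequence $\al_N\in NP\cap\Z^m$ satisfies \eqref{stz} with $d=m$ for all $s>0$ if and only if $\eta_{\al_N}\to\infty$.
\end{theo}

To describe the remaining laws on a smooth variety, define for $\kappa\ge0$ and $y>0$
\[
K(\kappa,y)=y-\kappa-\kappa\log(y/\kappa),\qquad
\Gamma_*(\kappa)=\int_0^\infty e^{-K(\kappa,y)}dy=\frac{\Gamma(\kappa+1)e^\kappa}{\kappa^{\kappa}},
\]
with $K(0,y)=y$. Put
\[
\Phi_\kappa(s)=\frac{\Leb\{y>0:K(\kappa,y)<s\}}{\Gamma_*(\kappa)},\qquad \Phi_\infty(s)=2\sqrt{s/\pi}.
\]
For $k\in[0,\infty]^m$, let $\Phi_k(s)$ be the mass of $[0,s)$ for the convolution $d\Phi_{k_1}*\dots*d\Phi_{k_m}$. The laws \eqref{stz} are the cases $k\in\{0,\infty\}^m$.

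Let $\ell_1,\dots,\ell_n$ be the lattice distances to the facets of $P$. When $M$ is smooth, $\det A=\delta\,\ell_1\cdots\ell_n$ with $\delta$ smooth and positive on $P$ \cite{A}.

\begin{theo}\label{smooth}
Suppose that $M$ is smooth. Let $k_1\le\dots\le k_n$ be the integers $N\ell_i(\al/N)$ in increasing order, and let $k=(k_1,\dots,k_m)$. For all $\al\in NP\cap\Z^m$, $0<s\le N$ and $p>0$,
\begin{align}
F_\al(s)&=\Phi_k(s)\left[1+O\Big(\frac{1+s}N\Big)\right],\label{unif}\\
\Pi_\al&=\frac{N^m(2\pi N)^{(n-m)/2}}{\delta(\al/N)^{1/2}\prod_{i=1}^n\Gamma_*(k_i)}\,\big[1+O(N^{-1})\big],\label{peak}\\
\|\phi_\al\|_{2p}^{2p}&=\Pi_\al^{p-1}\prod_{i=1}^m\frac{\Gamma_*(pk_i)}{p\,\Gamma_*(k_i)}\;\big[1+O_p(N^{-1})\big].\label{lp}
\end{align}
The limit laws on $M$ are exactly the $\Phi_k$ with $k\in\{0,1,2,\dots,\infty\}^m$.
\end{theo}

Neither the remainder in \eqref{unif} nor the resulting range $s=o(N)$ can be improved. Indeed, on $\C{\mathbb P}^1$ with $\al=0$ we have $F_\al(s)=(N+1)(1-e^{-s/N})$, while $\Phi_0(s)=s$.

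On an arbitrary toric variety the limit laws are as follows.

\begin{theo}\label{all}
Every sequence $\al_N\in NP\cap\Z^m$, $N\to\infty$, has a subsequence along which, for all $s>0$,
\begin{equation}\label{law}
F_{\al_N}(s)\to C\sum_{j=1}^l\int_{\{h\in\R^r:\,g_j(h)<s\}}\big(s-g_j(h)\big)^{(m-r)/2}\det g_j''(h)\,dh .
\end{equation}
Here $r$ eigenvalues of $H_{\al_N}$ stay bounded and the others tend to infinity, and
\[
g_j(h)=\sum_{\be\in B_j}a_{j,\be}\,e^{\ip{\be,h}}-\ip{k,h}+c_j ,
\]
where $k\in\Z^r$, each $B_j\subset\Z^r$ is a finite set spanning $\R^r$, and $a_{j,\be}>0$. The constants $c_j$ are fixed by $\inf g_j=0$, and $C$ by the condition that the limit has integral $1$ against $e^{-s}ds$.
\end{theo}

The proof gives a recipe for computing these data from the sequence. Up to a constant, $e^{-g_j}$ is the Husimi function of $z^k$ in the Bargmann--Fock space of the affine variety parametrized by $(\sqrt{a_{j,\be}}\,z^\be)_{\be\in B_j}$. Singularities produce new behavior. At a surface singularity $xy=z^q$ with $q\ge3$, we will see that the Gaussian law fails at distances up to $N^{1-2/q}$ from $\partial(NP)$, and that a single metric has a continuum of limit laws.

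One would like to extend the universality in Theorem \ref{smooth} to singular varieties. This is never possible.

\begin{theo}\label{univ}
The following are equivalent.
\begin{itemize}
\item[(i)] $M$ is smooth.
\item[(ii)] For every sequence $\al_N\in NP\cap\Z^m$ and any two metrics, the difference of the corresponding functions $F_{\al_N}$ tends to zero pointwise.
\end{itemize}
If $M$ is singular, there are a sequence $\al_N$ and two pulled-back Fubini--Study metrics for which the limit laws exist and are different.
\end{theo}

The method of moments used in \cite{STZ} is replaced here by a direct study of sublevel sets. In the smooth case we straighten them by a Morse lemma with corners. In general we compare the K\"ahler potential with a sum of exponentials, whose Monge--Amp\`ere measure splits into Lebesgue measures by the Cauchy--Binet formula. We do not obtain a rate in Theorem \ref{all}. Nor do we list, other than through the recipe, the data $(g_j)$ that occur on a given singular variety.

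We finish with an account of earlier work. The laws \eqref{stz} were rederived for reduced metrics in \cite{BGU,BGW}, and the measures $|\phi_\al|^2d\vol$ were expanded in \cite{BGU,PS,SD}. For smooth $M$ and arbitrary metrics, Song and Zelditch \cite{SoZ} used Bargmann--Fock models to obtain uniform asymptotics of $\Pi_\al$, with remainder $O(N^{-1/2+\ep})$ in the form recorded in \cite[Lemma 2.1]{RZ}. Thus the leading term of \eqref{peak} is theirs, and the qualitative convergence to $\Phi_k$ could be deduced from it by moments. The new points in Theorem \ref{smooth} are the sharp remainders and the uniformity in $s$. Our Morse lemma combines Moser's path method with an identity used for integration by parts in \cite[\S4]{BGU}.

Singular varieties were treated by Huckleberry and Sebert, with an appendix by Barlet \cite{HS}. They consider sequences $\al_N=Nx+O(1)$, and call such a sequence tame if $\al_N/N$ lies in the face of $x$. For tame sequences they find the order of $D_{\al_N}(t)$ and announce a scaling law. For the others they give an upper bound. Theorems \ref{order} and \ref{all} settle both questions for all sequences. Finally, the splitting into several $g_j$ is an analytic counterpart of the description of limits of torus translates of toric varieties in \cite{KSZ,PSV}, although we do not use those results.

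\section{Background on toric varieties and Bargmann--Fock models}

\subsection{Potentials and distribution functions}\label{s-pot}
We refer to \cite{Fu,HS,STZ} for the standard facts in this paragraph. On the open orbit write $z=e^{\rho/2+i\theta}$. The monomial of weight $\al$ has squared norm $e^{\ip{\al,\rho}-N\psi(\rho)}$, where $\psi''>0$. We have $\mu=\nabla\psi$, and the volume form pushes forward to $\det\psi''\,d\rho$, that is, to Lebesgue measure on $P$. Let $M_+$ be the closure in $M$ of $\{e^{\rho/2}\}$. Then $\mu:M_+\to P$ is a homeomorphism, and we write $p_x$ for the point over $x$. We set $A(\nabla\psi(\rho))=\psi''(\rho)$. This matrix extends continuously to $P$ (see \eqref{levi}).

The Legendre transform $u(x)=\sup_\rho(\ip{x,\rho}-\psi(\rho))$ is continuous on $P$. For $x\in P$, the function
\[
b_x(\rho)=\psi(\rho)-\ip{x,\rho}+u(x)
\]
is strictly convex and has infimum $0$. For a smooth convex function $f$ on $\R^m$, put
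\[
\vcal(f,\tau)=\int_{\{f<\tau\}}\det f''\,d\rho,\qquad\text{and let}\qquad V(x,\tau)=\vcal(b_x,\tau).
\]
With $x=\al/N$ we have exactly $|\phi_\al|^2=\Pi_\al e^{-Nb_x}$. Therefore
\begin{equation}\label{basic}
F_\al(s)=\Pi_\al V(x,s/N),\qquad \Pi_\al^{-1}=\int_0^\infty e^{-s}V(x,s/N)\,ds .
\end{equation}

\subsection{Bargmann--Fock models}
Let $B$ be a finite set of nonzero vectors spanning $\R^m$, and let $\nu_\be(\rho)=a_\be e^{\ip{\be,\rho}}$ with $a_\be>0$. Let $\la$ lie in the closure of $\nu(\R^m)$ in $[0,\infty)^B$. We call
\begin{equation}\label{model}
f(\rho)=\sum_{\be\in B}K(\la_\be,\nu_\be(\rho))=\sum_\be\nu_\be(\rho)-\Big\langle\sum_\be\la_\be\be,\rho\Big\rangle+{\rm const}
\end{equation}
a \emph{model on $B$ with intensities $\la$}. It satisfies $\inf f=0$ and $f''=H(\nu)$, where
\[
H(\nu):=\sum_\be\nu_\be\,\be\otimes\be .
\]
For $t>0$, the function $tf$ is a model with intensities $t\la$. The inequality $\log y\le 2(\sqrt y-1)$ gives
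\begin{equation}\label{hell}
K(\kappa,y)\ge(\sqrt y-\sqrt\kappa)^2 .
\end{equation}

By the Cauchy--Binet formula,
\begin{equation}\label{cb}
\vcal(f,s)=\sum_S\int_{\{f<s\}}(\det S)^2\prod_{\ga\in S}\nu_\ga\;d\rho ,
\end{equation}
where $S$ runs over the bases of $\R^m$ contained in $B$. In the coordinates $(\nu_\ga)_{\ga\in S}$, the measure in the $S$-term is $|\det S|$ times Lebesgue measure. Hence, by \eqref{hell}, the $S$-term is at most
\begin{equation}\label{sterm}
C(1+s)^m\prod_{\ga\in S}(1+\la_\ga)^{1/2}.
\end{equation}

\begin{lem}\label{size}
For all $s>0$ we have $\vcal(f,s)\asymp s^{m/2}\det(sI+H(\la))^{1/2}$, with constants depending only on $B$.
\end{lem}

\begin{proof}
Both sides are homogeneous of degree $m$ in $(f,\la,s)$, so it suffices to prove each inequality for one value of $s$. The upper bound at $s=1$ follows from \eqref{sterm}, since $\sum_S\prod_{\ga\in S}(1+\la_\ga)\asymp\det(I+H(\la))$.

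For the lower bound, put $k=\sum\la_\be\be$ and start at a point where $f<1$. If the set $\{\be:\nu_\be\ge1\}$ does not span, choose $h\ne0$ orthogonal to it. Since $k$ is a nonnegative combination of $B$, we can choose the sign of $h$ so that $\ip{k,h}\ge0$ and $\ip{\be,h}>0$ for some $\be$. Move in the direction $h$ until another $\nu_\be$ reaches $1$. The $\nu_\be$ that were at least $1$ do not change, the others remain at most $1$, and $\ip{k,\rho}$ does not decrease.

After at most $m$ steps we reach a point $\rho_0$ at which $\{\be:\nu_\be\ge1\}$ spans. By \eqref{model}, $f(\rho_0)\le1+\#B$. By \eqref{hell}, $1+\nu_\be(\rho_0)\asymp1+\la_\be$, and so $H_0:=f''(\rho_0)\asymp I+H(\la)$. The ellipsoid $\{h:H_0[h,h]\le1\}$ is uniformly bounded, so $f''(\rho_0+h)\asymp H_0$ on it. On the half where $\ip{\nabla f(\rho_0),h}\le0$ we therefore have $f(\rho_0+h)<C_0$. Thus $\vcal(f,C_0)\ge c(\det H_0)^{1/2}$.
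\end{proof}

\begin{lem}\label{compare}
Let $x\in P$, and let $f$ be a model whose intensities are the limit of $\nu(\sigma)$ as $\nabla\psi(\sigma)\to x$. Suppose that $\vartheta^{-1}f''\le\psi''\le\vartheta f''$ on $\Omega=\{f<\tau_0\}$. Then $\vartheta^{-1}f\le b_x\le\vartheta f$ on $\Omega$, and for $\tau<\tau_0/\vartheta$,
\begin{equation}\label{sand}
\vartheta^{-m}\vcal(f,\tau/\vartheta)\le V(x,\tau)\le\vartheta^m\vcal(f,\vartheta\tau).
\end{equation}
\end{lem}

\begin{proof}
The set $\Omega$ is convex, and it contains $\sigma$ when $x'=\nabla\psi(\sigma)$ is close to $x$. The remainders in the first-order Taylor expansions of $\psi$ and $f$ at $\sigma$ are $b_{x'}(\rho)$ and $\sum K(\nu_\be(\sigma),\nu_\be(\rho))$. By the integral formula for the remainder, they agree on $\Omega$ within a factor $\vartheta$. Letting $x'\to x$ proves the first claim. The convex set $\{b_x<\tau\}$ meets $\Omega$ but not $\partial\Omega$, so it lies in $\Omega$. This gives \eqref{sand}.
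\end{proof}

\section{Pointwise asymptotics}

Since $|\phi_\al|^2=\Pi_\al e^{-Nb_{\al/N}}$, the task is to describe $b_x$ where it is small, uniformly in $x$.

\subsection{Pointwise asymptotics: general toric varieties}\label{s-local}
Fix $p\in M_+$, and let $E$ be the closed face whose relative interior contains $\mu(p)$. Translate $P$ by a lattice vector so that $0$ is a vertex of $E$. Put
\[
\Lambda=\operatorname{span}E,\qquad \acal=(P\cap\Z^m)\setminus\{0\}.
\]
The functions $w_\be=z^\be$, $\be\in\acal$, embed a neighborhood of $p$ in $\C^\acal$. We have $w_\be(p)>0$ for $\be\in E$, and $w_\be(p)=0$ otherwise.

Near $p$ we have $\psi=\Psi(w)$, with $\Psi$ smooth and strictly plurisubharmonic. By averaging, we may take $\Psi$ invariant under the torus $\exp(i\Lambda^\perp)$, which fixes $p$. At the point $w_\be=e^{\ip{\be,\rho}/2}$, the chain rule gives
\begin{equation}\label{levi}
\psi''(\rho)[h,h]=\sum_{\be,\ga\in\acal}\Psi_{\be\bar\ga}(w)\,v_\be v_\ga\asymp|v|^2,\qquad v_\be=\ip{\be,h}w_\be .
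\end{equation}
Each derivative of this expression in $\rho$ is a quadratic form in $v$ with bounded coefficients. Since $M_+$ is compact, it follows that for all $\rho,h,\xi\in\R^m$,
\begin{equation}\label{deriv}
\big|\partial_\xi^j\psi''(\rho)[h,h]\big|\le C|\xi|^j\,\psi''(\rho)[h,h]\qquad(j=1,2).
\end{equation}
In particular, $\psi''(\rho)\asymp\psi''(\sigma)$ when $|\rho-\sigma|$ is bounded.

\begin{lem}\label{local}
There are a finite spanning set $B\subset\Lambda\cup\acal$, with $B\cap\Lambda$ a basis of $\Lambda$, and functions $\nu_\be=a_\be e^{\ip{\be,\rho}}$, $a_\be>0$, with the following properties.
\begin{itemize}
\item[(a)] The $\nu_\be$ are continuous on $M_+$ near $p$. Their value at $p$ is $1$ for $\be\in\Lambda$ and $0$ otherwise. If $\nu(\rho)\to\nu(p)$, then $e^{\rho/2}\to p$.
\item[(b)] As $e^{\rho/2}\to p$, we have $\psi''=(1+o(1))H(\nu)$ in the sense of quadratic forms.
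\item[(c)] On $M_+$ near $p$ we have $\mu\equiv\sum_\be(1+\ep_\be)\nu_\be\,\be \pmod\Lambda$, where the functions $\ep_\be$ tend to $0$ at $p$.
\end{itemize}
\end{lem}

\begin{proof}
By invariance, $\Psi_{\be\bar\ga}(p)=0$ unless $\be-\ga\in\Lambda$. So the Levi form at $p$ is a sum of positive definite blocks, one for each class of $\acal$ modulo $\Lambda$.

The zero class is $\acal\cap E$, which spans $\Lambda$. Its block, evaluated on the vector $(\ip{\be,h}w_\be(p))$, can be written as $\sum_i\ip{e_i,h}^2$ for a basis $(e_i)$ of $\Lambda$. Put the $e_i$ in $B$, normalized by $\nu_{e_i}(p)=1$.

From each other class put one representative $\be_0$ in $B$. For $\be$ in that class, the ratio $w_\be/w_{\be_0}$ has a limit $r_\be>0$ at $p$. Define $a_{\be_0}>0$ to be the value of the block on the vector $(r_\be)$. Property (a) is then clear. For $\be$ in the class of $\be_0$,
\[
v_\be=\frac{w_\be}{w_{\be_0}}v_{\be_0}+w_\be\ip{\be-\be_0,h}=r_\be v_{\be_0}+o(|v|),
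\]
because $w_\be\to0$ and $|\ip{\be-\be_0,h}|\le C|v|$. Substituting this in \eqref{levi} proves (b).

For (c), fix $h\in\Lambda^\perp$. The function $\mu_h(w)=\sum\ip{\be,h}w_\be\Psi_\be(w)$ is real by invariance, and it equals $\ip{\mu,h}$ on $M_+$. Write $w=(w',w'')$, where $w''$ collects the coordinates with $\ip{\be,h}\neq0$. Then $\mu_h(w',0)=0$. Since $d\mu_h=2\operatorname{Re}\bar\partial\mu_h$, we get
\[
\mu_h(w)=\int_0^1 2t\operatorname{Re}\sum_{\be,\ga}\ip{\be,h}\Psi_{\be\bar\ga}(w',tw'')\,w_\be\bar w_\ga\,dt ,
\]
with both indices running over the coordinates of $w''$. As $\ip{\be,h}$ is constant on each class, it follows that on $M_+$,
\begin{equation}\label{moment}
\Big\langle\mu-\sum_{\be\in B}\nu_\be\be,\,h\Big\rangle=o\big(\max\{\nu_\be:\ip{\be,h}\ne0\}\big).
\end{equation}
At a given point, choose a basis $S\subset B$ of $\R^m/\Lambda$ that maximizes $\sum_{\ga\in S}\nu_\ga$. Let $(h_\ga)$ be the dual basis of $\Lambda^\perp$. If $\ip{\be,h_\ga}\ne0$, then $\be$ can replace $\ga$ in $S$, so $\nu_\be\le\nu_\ga$. Only finitely many vectors $h_\ga$ occur. Hence \eqref{moment} shows that $\mu-\sum\nu_\be\be\equiv\sum_{\ga\in S}o(\nu_\ga)\ga$ modulo $\Lambda$.
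\end{proof}

If $E$ is a vertex and $\psi=\log(1+\sum_\acal c_\be e^{\ip{\be,\rho}})$, this construction gives $B=\acal$ and $a_\be=c_\be$.

\begin{prop}\label{reduce}
Let $x_N\in P$ tend to $\mu(p)$. Let $f_N$ be the model formed from the functions $(1+\ep_\be(p_{x_N}))\nu_\be$, with intensities $\la_N$ equal to their values at $p_{x_N}$. Then
\[
\sum_\be\la_{N,\be}\,\be\equiv x_N \pmod\Lambda,\qquad H(\la_N)=(1+o(1))A(x_N).
\]
For every sequence $\tau_N\to0$ there are $\vartheta_N\to1$ such that, for large $N$, \eqref{sand} holds for $x_N$, $f_N$, $\vartheta_N$ and all $\tau\le\tau_N$.
\end{prop}

\begin{proof}
The two displayed statements are parts (c) and (b) of Lemma \ref{local}. By \eqref{hell} and part (a), the sets $\{f_N<2\tau_N\}$ shrink to $p$. Now apply part (b) and Lemma \ref{compare}.
\end{proof}

\subsection{Pointwise asymptotics: smooth toric varieties}\label{s-morse}
When $M$ is smooth there is an exact normal form. We use the theorem of Guillemin and Abreu \cite{Gu,A}: the function $u-\sum\ell_i\log\ell_i$ is smooth on $P$, and $\det u''=(\delta\prod\ell_i)^{-1}$ with $\delta$ smooth and positive on $P$.

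Fix $x_0\in P$. Number the facets so that the first $m$ meet at a vertex and $\ell_i(x_0)>0$ for $i>m$. Use $y_i=\ell_i$, $i\le m$, as coordinates; they are unimodular. Near $x_0$ we have $u=\sum_{i\le m}y_i\log y_i+g$, where $g$ extends smoothly across the boundary. Put
\[
u_t=\sum_{i\le m}y_i\log y_i+tg,\qquad b^t(x,y)=u_t(x)-u_t(y)-\ip{\nabla u_t(y),x-y}.
\]
Then $b^0(x,y)=\sum K(x_i,y_i)$ and $b^1(x,\nabla\psi(\rho))=b_x(\rho)$.

\begin{lem}\label{morse}
For $x\in P$ near $x_0$ there is a diffeomorphism $\Theta_x$ from a ball of fixed radius about $x$ onto a neighborhood of $x$, jointly smooth in $(x,y)$, which fixes $x$, preserves the sign of each coordinate, and satisfies
\[
b^1(x,\Theta_x(y))=b^0(x,y)\qquad(y_1,\dots,y_m>0).
\]
Its Jacobian at $y=x$ is $J(x)=\big(\delta(x)\prod_{i>m}\ell_i(x)\big)^{1/2}$.
\end{lem}

\begin{proof}
Let $Y=\operatorname{diag}(y)$, so that $u_t''Y=I+tg''Y$. Since $u_t''=(1-t)u_0''+tu_1''$ and $\log\det$ is concave,
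\[
\det(I+tg''Y)\ge\det(I+g''Y)^t=J(y)^{-2t}\qquad(0\le t\le1).
\]
Thus $A_t:=(u_t'')^{-1}=Y(I+tg''Y)^{-1}$ extends smoothly to a full neighborhood of $x_0$.

We have $\nabla_yb^t=u_t''(y)(y-x)$. By Taylor's formula, $\partial_tb^t=Q(x,y)[y-x,y-x]$, where $Q$ is smooth and symmetric and $Q(x,x)=g''(x)/2$. Hence the smooth vector field
\[
X_t(y)=-A_t(y)\,Q(x,y)\,(y-x)
\]
satisfies $\partial_tb^t+\ip{\nabla_yb^t,X_t}=0$. It vanishes at $y=x$, and its $i$-th component is divisible by $y_i$. Its flow from time $0$ to time $1$ is the required map $\Theta_x$. The Jacobian at $y=x$ is
\[
\exp\Big(-\frac12\int_0^1\operatorname{tr}(A_tg'')\,dt\Big)=\det(I+g''Y)^{-1/2}=J(x).\qedhere
\]
\end{proof}

The formula for $A_1$ also shows that $\eta_\al\asymp\min_iN\ell_i(\al/N)$. So on a smooth variety, the criterion of Theorem \ref{gauss} says that the distance from $\al_N$ to $\partial(NP)$ tends to infinity.

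\section{Asymptotics of distribution functions}

\subsection{Orders of magnitude and the Gaussian law}

\begin{proof}[Proof of Theorem \ref{order}]
We claim that
\begin{equation}\label{vsize}
V(x,\tau)\asymp\tau^{m/2}\det(A(x)+\tau I)^{1/2}\qquad(x\in P,\ 0<\tau\le1).
\end{equation}
By Proposition \ref{reduce} and Lemma \ref{size}, this holds along every sequence with $x_N$ convergent and $\tau_N\to0$. By compactness it holds uniformly for $\tau$ below some $\tau_0>0$. Since $V$ increases with $\tau$ and is at most $\vol(M)$, the claim follows, and the upper bound holds for all $\tau>0$. In particular,
\begin{equation}\label{dom}
V(x,s/N)\le C(1+s)^mV(x,1/N)\qquad(s>0).
\end{equation}
Now \eqref{basic} gives $\Pi_\al^{-1}\asymp V(\al/N,1/N)$, and the first two estimates follow. They imply $cN^{m/2}\le\Pi_\al\le CN^m$. The last estimate is \eqref{vsize} with $N\tau=\log(\Pi_\al/t)\asymp\log N$.
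\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
Let $\eta=\eta_\al\ge1$. Then $x=\al/N$ is interior, say $x=\nabla\psi(\sigma)$. Put $\tau=s/N$ and $\ep=(s/\eta)^{1/2}$, and suppose first that $\ep$ is small. Define
\[
g(v)=\tau^{-1}b_x\big(\sigma+\sqrt\tau A(x)^{-1/2}v\big).
\]
The displacement from $\sigma$ has length at most $\ep|v|$. By \eqref{deriv}, $g''(v)=I+\Xi(v)+O(\ep^2)$ for $|v|\le2$, where $\Xi$ is linear and of norm $O(\ep)$. Thus
\[
g=\tfrac12|v|^2+\tfrac16\Xi(v)[v,v]+O(\ep^2),\qquad\det g''=1+\operatorname{tr}\Xi(v)+O(\ep^2).
\]
The radial function of the convex set $\{g<1\}$ is therefore $\sqrt2$, plus an odd function of size $O(\ep)$, plus $O(\ep^2)$. The odd terms cancel on integration in polar coordinates, and we obtain
\begin{equation}\label{vg}
V(x,s/N)=\frac{(2\pi s/N)^{m/2}\det A(x)^{1/2}}{\Gamma(m/2+1)}\left[1+O\Big(\frac s\eta\Big(1+\frac s\eta\Big)^{m/2}\Big)\right].
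\end{equation}
When $\ep$ is not small, \eqref{vg} follows from the upper bound in \eqref{vsize}. Inserting \eqref{vg} in \eqref{basic} gives
\[
\Pi_\al^{-1}=(2\pi/N)^{m/2}\det A(x)^{1/2}\,[1+O(1/\eta)],
\]
where the bracket is bounded below by Theorem \ref{order}. This proves the stated estimate, and with it the sufficiency of $\eta_{\al_N}\to\infty$.

Conversely, suppose that $\eta_{\al_N}$ is bounded along a subsequence. Along it, Theorem \ref{order} gives $F_{\al_N}(s)\ge cs^{(m+1)/2}$ for $1\le s\le N$. For large fixed $s$ this contradicts \eqref{stz} with $d=m$.
\end{proof}

\subsection{Rescaled distribution functions: smooth toric varieties}

\begin{proof}[Proof of Theorem \ref{smooth}]
By compactness we may take $x=\al/N$ near a fixed $x_0$, and use the coordinates of \S\ref{s-morse}. Put $G_x(\tau)=\Leb\{y\in(0,\infty)^m:b^0(x,y)<\tau\}$.

For small $\tau$, both $\{b^0<\tau\}$ and $\{b^1<\tau\}$ lie in a ball $|y-x|^2\le C\tau$. For $b^0$ this follows from \eqref{hell}, and for $b^1$ from $u''=A^{-1}\ge cI$. By Lemma \ref{morse},
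\[
V(x,\tau)=\int_{\{b^0<\tau\}}\big[J(x)+\ip{c(x),y-x}+O(\tau)\big]\,dy
\]
with $c(x)$ bounded. Since $y_i-x_i=y_i\,\partial b^0/\partial y_i$, integration by parts gives
\[
\int_{\{b^0<\tau\}}(y_i-x_i)\,dy=\int(\tau-b^0)_+\,dy\in[0,\tau G_x(\tau)].
\]
Hence $V(x,\tau)=J(x)G_x(\tau)[1+O(\tau)]$. This remains true when $\tau$ is bounded below, because $V\le\vol(M)$ and $G_x(\tau)\ge c\tau^m$.

Let $k'=(Nx_1,\dots,Nx_m)$. By homogeneity, $G_x(s/N)=N^{-m}\Phi_{k'}(s)\prod\Gamma_*(k_i')$. Thus for all $s>0$,
\begin{equation}\label{vs}
V(x,s/N)=N^{-m}J(x)\prod_{i=1}^m\Gamma_*(k'_i)\;\Phi_{k'}(s)\,[1+O(s/N)].
\end{equation}
By \eqref{hell} and Stirling's formula, $\Phi_{k'}(s)\le C(1+s)^m$. Moreover,
\[
\int_0^\infty pe^{-ps}\Phi_{k'}(s)\,ds=\prod_{i=1}^m\frac{\Gamma_*(pk_i')}{p\,\Gamma_*(k_i')},
\]
which is bounded above and below for fixed $p$, and equals $1$ for $p=1$. Integrating \eqref{vs} therefore gives
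\[
\Pi_\al^{-1}=N^{-m}J(x)\prod_{i=1}^m\Gamma_*(k_i')\,[1+O(N^{-1})].
\]
Together with $\|\phi_\al\|_{2p}^{2p}=\Pi_\al^p\int_0^\infty pe^{-ps}V(x,s/N)\,ds$, this yields \eqref{unif} and \eqref{lp} with $k'$ in place of $k$. For $i>m$ we have $\Gamma_*(N\ell_i(x))=(2\pi N\ell_i(x))^{1/2}[1+O(N^{-1})]$, and \eqref{peak} follows.

After reordering, $k$ and $k'$ differ only in entries that are at least $cN$. The interval $\{y:y-1-\log y<t\}$ has length $2\sqrt{2t}\,(1+t/18+O(t^2))$ for bounded $t$. So for $\kappa\ge1$ and $s=O(\kappa)$,
\begin{equation}\label{oned}
\frac{\Phi_\kappa(s)}{\Phi_\infty(s)}=1+\frac{2s-3}{36\kappa}+O\Big(\frac{(1+s)^2}{\kappa^2}\Big).
\end{equation}
Convolution with a positive measure preserves a relative error bound $O((1+s)/\kappa)$. We may therefore replace $k'$ by $k$ in \eqref{unif}, and by Stirling's formula also in \eqref{lp}.

Finally, \eqref{oned} shows that $\Phi_k(s)$ is continuous on the compact set $\{0,1,\dots,\infty\}^m$. Near a vertex, the $k_i'$ can be any nonnegative integers of size $o(N)$. This proves the last assertion.
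\end{proof}

\begin{rem}
Formulas \eqref{unif} and \eqref{oned} show that the remainder in Theorem \ref{gauss} is also sharp. At a vertex we have $J=1$, so $\Pi_\al\sim N^m$ for every metric. Accordingly, the factor $|c_\al|^{-2m}$ in the vertex formulas of the June 2003 version of \cite{STZ} should be deleted.
\end{rem}

\subsection{Rescaled distribution functions: general toric varieties}\label{s-limit}
Let $f_N$ be any sequence of models on a fixed set $B$. We drop the index $N$ from $\la_\be$ and $\nu_\be$, and pass to a subsequence along which all the limits below exist.

Let $B_\infty=\{\be:\la_\be\to\infty\}$, and suppose that the other intensities converge. Put $W=\operatorname{span}B_\infty$ and $r=\operatorname{codim}W$. Let $H_N$ be the operator $\sum_{B_\infty}\la_\be\,\be\otimes\be$ on $W$, and let $\Delta_N=\det H_N$. The set
\[
\Sigma_N=\{\rho:\nu_\be(\rho)=\la_\be\ \text{ for all }\be\in B\cap W\}
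\]
is a translate of $W^\perp$, and $\inf_{\Sigma_N}f_N=0$. To see this, let $\nu(\sigma)\to\la$. The $W$-component of $\sigma$ converges, and we may replace it by its limit.

For each basis $T\subset B$ of $\R^m/W$, let $\rho_N^T$ be the point of $\Sigma_N$ at which $\nu_\ga=1$ for all $\ga\in T$. Call $T$ \emph{active} if $\lim f_N(\rho_N^T)<\infty$. In that case the limits $a^T_\be=\lim\nu_\be(\rho_N^T)$, $\be\notin W$, are finite by \eqref{hell}. For $h\in W^\perp$ we then have
\begin{equation}\label{bubble}
g_T(h):=\lim f_N(\rho_N^T+h)=\sum_{\be\notin W}a^T_\be e^{\ip{\be,h}}-\ip{k,h}+c_T ,
\end{equation}
where $k=\lim\sum\la_\be\be$ in $\R^m/W$.

Call two active bases $T,T'$ equivalent if $\rho_N^T-\rho_N^{T'}$ is bounded. The class of $T$ consists exactly of the bases contained in $\{\be:a^T_\be>0\}$, and within a class these differences converge. Let $g_1,\dots,g_l$ be the functions $g_T$ for a set of representatives.

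\begin{prop}\label{limit}
For every $s>0$,
\[
\frac{\vcal(f_N,s)}{\Delta_N^{1/2}}\to\frac{(2\pi)^{(m-r)/2}}{\Gamma(\frac{m-r}2+1)}\sum_{j=1}^l\int_{\{g_j<s\}}(s-g_j)^{(m-r)/2}\det g_j''\,dh .
\]
The limit is positive and continuous in $s$. If $\sum\la_\be\be$ modulo $W$ is independent of $N$, then $\inf g_j=0$ for all $j$.
\end{prop}

\begin{proof}
By the Cauchy--Binet formula, $\Delta_N\asymp\max_U\prod_{\ga\in U}\la_\ga$, where $U\subset B_\infty$ runs over the bases of $W$. So by \eqref{sterm}, the $S$-term of \eqref{cb} is $o(\Delta_N^{1/2})$ unless $S=U\cup T$, with $U$ of this kind and $T$ a basis modulo $W$.

On $\{f_N<s\}$, \eqref{hell} shows that $\nu_\be/\la_\be\to1$ uniformly for $\be\in B_\infty$. For fixed $T$, the sum over $U$ is therefore
\[
(1+o(1))\,\Delta_N\int_{\{f_N<s\}}(\det T)^2\prod_{\ga\in T}\nu_\ga\;d\rho ,
\]
where $\det T$ is computed in $\R^m/W\cong W^\perp$. Substitute
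\[
\rho=\rho^T_N+H_N^{-1/2}v+h\quad(v\in W,\ h\in W^\perp),\qquad d\rho=\Delta_N^{-1/2}\,dv\,dh ,
\]
and note that $H_N^{-1/2}\to0$. On the domain of integration, \eqref{hell} gives
\[
|v|^2=\sum_{B_\infty}\la_\be\log^2(\nu_\be/\la_\be)\le C,\qquad\ip{\ga,h}\le C\quad(\ga\in T).
\]
On this region the integrand is at most $C\prod_{\ga\in T}e^{\ip{\ga,h}}$, which is integrable there.

Now fix $(v,h)$. The terms of $f_N$ with $\be\in B_\infty$ have sum tending to $|v|^2/2$, and the other terms with $\be\in W$ tend to $0$. For $\be\notin W$ we use \eqref{hell} and the identity
\[
K(\la,\nu e^t)=K(\la,\nu)+\nu(e^t-1)-\la t .
\]
They show that the sum of these terms tends to $g_T(h)$ if $T$ is active, and to $\infty$ if it is not. Level sets of a strictly convex function are null. By dominated convergence, an inactive $T$ contributes $0$ to $\lim\Delta_N^{-1/2}\vcal(f_N,s)$, while an active $T$ contributes
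\[
\iint_{\{|v|^2/2+g_T(h)<s\}}(\det T)^2\prod_{\ga\in T}e^{\ip{\ga,h}}\,dv\,dh .
\]
After a translation in $h$, the contribution of an equivalent $T'$ is the integral of $(\det T')^2\prod_{\ga\in T'}a_\ga^Te^{\ip{\ga,h}}$ over the same set. By the Cauchy--Binet formula, these integrands add up to $\det g_T''$. Integrating in $v$ gives the stated limit. It is continuous because level sets are null, and it is positive by Lemma \ref{size}.

For the last assertion, put $m(a)=\inf_{h\in W^\perp}\big(\sum_{\be\notin W}a_\be e^{\ip{\be,h}}-\ip{k,h}\big)$. Since $\inf_{\Sigma_N}f_N=0$ and the linear part of $f_N$ on $\Sigma_N$ is now exactly $-k$, we have $c_T=-\lim m(\nu(\rho_N^T))$. The function $m$ is increasing in each variable, so $-c_T\ge m(ta^T)$ for all $0<t<1$.

Since $g_T\ge0$, the vector $k$ lies in the cone generated by $\{\be:a_\be^T>0\}$ modulo $W$. Hence the concave function $t\mapsto m(ta^T)$ is finite on $(0,\infty)$, and so it is continuous. Letting $t\to1$ gives $\inf g_T=m(a^T)+c_T\le0$.
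\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Pass to a subsequence along which $x_N=\al_N/N$ converges. Take $f_N$ from Proposition \ref{reduce}, and apply the construction above to the models $Nf_N$. Since $H_{\al_N}=(1+o(1))H(N\la_N)$, exactly $r$ of its eigenvalues stay bounded, and the others tend to infinity.

By Lemma \ref{local}(a), $W$ is spanned by $\Lambda$ and lattice vectors. So the image of $\Z^m$ in $\R^m/W$ is a lattice, which we identify with $\Z^r$. The class of $\al_N$ in this lattice is $\sum_{\be\notin W}N\la_{N,\be}\,\be$. It is bounded, hence equal to a constant $k$ along a subsequence. Thus $\inf g_j=0$ for all $j$.

We have $\vcal(f_N,s/N)=N^{-m}\vcal(Nf_N,s)$. By \eqref{sand} and the continuity of the limit in Proposition \ref{limit}, $N^m\Delta_N^{-1/2}V(x_N,s/N)$ tends to that limit. The bound \eqref{dom} allows us to pass to the limit in \eqref{basic}, which gives \eqref{law}.
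\end{proof}

\begin{rem}
Suppose that $\al_N\in NE$, and that $\al_N/N$ tends to a relative interior point of the face $E$. Then $W=\Lambda$ and $k=0$. If $\be\equiv\sum_{\ga\in T}t_\ga\ga$ modulo $\Lambda$, then $\nu_\be(\rho^T_N)\asymp N^{1-\sum t_\ga}$. So $B_j$ lies in the hyperplane $\sum t_\ga=1$, and a translation of $h$ multiplies $g_j$ by any prescribed positive constant. It follows that \eqref{stz} holds with $d=m+\operatorname{codim}E$, whether or not $M$ is smooth.
\end{rem}

\begin{exam}
Let $P$ have vertices $(0,0)$, $(1,0)$, $(-1,q)$ with $q\ge3$, and let $\psi=\log\sum_{\be\in P\cap\Z^2}e^{\ip{\be,\rho}}$. The singularity at the vertex $0$ is $xy=z^q$. Take $\al_N=(0,j_N)$ with $j_N\to\infty$ and $j_N=o(N)$. The distance from $\al_N$ to $\partial(NP)$ is of order $j_N$.

In the model $Nf_N$, the vectors $(1,0)$ and $(-1,q)$ have the same intensity $\la$. If $\la_0$ is the intensity of $(0,1)$, then $\la^2\sim N^{2-q}\la_0^q$. Since $\la_0=o(N)$, every intensity other than $\la_0$ is $o(\la_0)$. Hence $\la_0\sim j_N$ and
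\[
\eta_{\al_N}\asymp\la\sim\big(j_N/N^{1-2/q}\big)^{q/2}.
\]
So the Gaussian law holds if and only if $j_N/N^{1-2/q}\to\infty$. If $\la\to0$, then $l=2$, the functions $g_j$ are $e^{h}$ and $e^{-h}$, and the limit law is $s^{3/2}/\Gamma(5/2)$. If $2\la\to a\in(0,\infty)$, then $l=1$ and the limit law is
\[
C\int_\R\big(s-a(\cosh h-1)\big)_+^{1/2}\cosh h\,dh .
\]
Its Laplace--Stieltjes transform is a multiple of $p^{-1/2}e^{ap}K_1(ap)$, where $K_1$ is the modified Bessel function. These laws are therefore distinct for distinct $a$.
\end{exam}

\subsection{Dependence on the metric}
Suppose that $M$ is singular. Then it is singular at a fixed point, and we take the corresponding vertex to be $0$. Let $\mathcal C$ be the cone generated by $P$. Since $L$ is very ample, $\acal$ generates the semigroup $\mathcal C\cap\Z^m$.

\begin{lem}\label{wall}
There is $\xi\in\R^m$, positive on $\acal$, with the following property. Let
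\[
W=\operatorname{span}\{\be\in\acal:\ip{\be,\xi}<1\},\qquad B_0=\{\be\in\acal\setminus W:\ip{\be,\xi}=1\}.
\]
Then the image of $B_0$ in $\R^m/W$ contains two different bases.
\end{lem}

\begin{proof}
The polyhedron $\{\xi:\ip{\be,\xi}\ge1\text{ for all }\be\in\acal\}$ is nonempty and contains no line, so it has a vertex $\xi_0$. If more than $m$ of the inequalities are equalities at $\xi_0$, take $\xi=\xi_0$. Otherwise the equalities come from a basis $\be_1,\dots,\be_m$ of $\R^m$. Let $(\be_i^*)$ be the dual basis.

Suppose that $\ip{\be,\be_i^*}\in\{0\}\cup[1,\infty)$ for all $\be\in\acal$ and all $i$. Then the $\be_i$ generate $\mathcal C$, and every other $\be\in\acal$ is the sum of some $\be_i$ and a nonzero lattice point of $\mathcal C$. The irreducible elements of $\mathcal C\cap\Z^m$ belong to $\acal$, so they are among the $\be_i$. Then the $\be_i$ generate the semigroup and the fixed point is smooth, a contradiction.

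So for some $i$ there are elements $\be\in\acal$ with $0\ne\ip{\be,\be_i^*}<1$. They all satisfy $\ip{\be,\xi_0}>1$. Let $t>0$ be the first value at which one of them satisfies $\ip{\be,\xi_0+t\be_i^*}=1+t$, and put $\xi=(\xi_0+t\be_i^*)/(1+t)$. Every element of $\acal$ outside the hyperplane $(\be_i^*)^\perp$ has pairing at least $1$ with $\xi$. The elements in the hyperplane have positive pairing, and $\ip{\be_j,\xi}<1$ for $j\ne i$. Thus $W$ is this hyperplane. The set $B_0$ contains $\be_i$ and $\be$, whose images in the line $\R^m/W$ are distinct and nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
Theorem \ref{smooth} shows that (i) implies (ii). Let $M$ be singular, and take $\xi$, $W$, $B_0$ from Lemma \ref{wall}. Put $r=\operatorname{codim}W$, and define $\pi:\R^{B_0}\to\R^m/W$ by $\pi(\la)=\sum\la_\be\be$.

\smallskip
\emph{Step 1: a family of limit laws.} Let $\la\in(0,\infty)^{B_0}$ be such that $k=\pi(\la)$ lies in the image of $\Z^m$. Consider the Fubini--Study potential
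\[
\psi_\la=\log\Big(1+\sum_{\be\in\acal}c_\be e^{\ip{\be,\rho}}\Big),\qquad c_\be=\la_\be\text{ on }B_0,\quad c_\be=1\text{ otherwise}.
\]
Put $\sigma_N=-\xi\log N$. Then $N\nabla\psi_\la(\sigma_N)$ tends to $k$ modulo $W$, and it lies within $O(1)$ of the vector
\[
y_N=\frac{\sum_{\be\in\acal\cap W}N^{1-\ip{\be,\xi}}\be}{1+\sum_{\be\in\acal\cap W}N^{-\ip{\be,\xi}}}\in W .
\]
Choose lattice points $\al_N=y_N+O(1)$ with class $k$ modulo $W$. This choice depends on $k$, but not otherwise on $\la$.

The gradient $e_N$ of $N\psi_\la-\ip{\al_N,\cdot}$ at $\sigma_N$ is bounded and tends to $0$ modulo $W$. By Lemma \ref{local}(b), its Hessian $Q_N$ at $\sigma_N$ satisfies
\[
Q_N[h,h]\ge c|h|^2+cN^{c}|h_W|^2
\]
for some $c>0$, where $h_W$ is the projection of $h$ to $W$. Thus $|Q_N^{-1/2}e_N|\to0$. By \eqref{deriv}, the Hessian is comparable to $Q_N$ on the unit ball about $\sigma_N$. So the function has a minimum at a point $\rho_N=\sigma_N+o(1)$. In particular, $\al_N=N\nabla\psi_\la(\rho_N)$ lies in $NP$ for large $N$.

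The intensities of the models $Nf_N$ are thus $(1+o(1))c_\be N^{1-\ip{\be,\xi}}$, and $W$ is the space of \S\ref{s-limit}. Since $B_0$ spans modulo $W$ and $\la>0$, the functions $Nf_N$ can be bounded on $\Sigma_N$ only at bounded distance from $\rho_N$. Hence $l=1$, and up to a translation $g_1$ is
\[
g_\la(h)=\sum_{\be\in B_0}\la_\be\big(e^{\ip{\be,h}}-1-\ip{\be,h}\big),\qquad h\in W^\perp .
\]
This does not depend on the subsequence, so $F_{\al_N}$ converges to a law $F^\la$. By \eqref{law},
\[
\int_0^\infty e^{-ps}dF^\la(s)=p^{-(m-r)/2}\,\frac{Z_\la(p)}{Z_\la(1)},\qquad Z_\la(p)=\int_{W^\perp}e^{-pg_\la}\det g_\la''\,dh .
\]

\smallskip
\emph{Step 2: the law is not determined by $k$.} Laplace's method gives
\[
Z_\la(p)=C_\la\,p^{-r/2}\big(1+R(\la)/p+O(p^{-2})\big)\qquad(p\to\infty),
\]
where $R$ is a universal polynomial in $g_\la''(0)^{-1}$ and the third and fourth derivatives of $g_\la$ at $0$. So $R$ is a rational function of $\la$, homogeneous of degree $-1$, and $F^\la$ determines $R(\la)$. The same expansion holds for every $\la\ge0$ whose support spans modulo $W$.

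Suppose that $F^\la$ depended only on $k$, for every lattice point $k$. By homogeneity, the derivatives of $R$ along $\ker\pi$ would vanish at all $\la>0$ with $\pi(\la)$ rational, and hence identically. So $R=\bar R\circ\pi$ for a rational function $\bar R$ on $\R^m/W$.

Let $T\subset B_0$ be a basis modulo $W$, with dual basis $(\ga^*)$. If $\la$ has support $T$, then $Z_\la(p)$ is a constant multiple of $\prod_{\ga\in T}\Gamma_*(p\la_\ga)/p$. Stirling's formula now gives
\[
\bar R(k)=\frac1{12}\sum_{\ga\in T}\frac1{\ip{k,\ga^*}} .
\]
The poles and residues of the right side determine the forms $\ga^*$, and hence the image of $T$ in $\R^m/W$. This contradicts Lemma \ref{wall}.

So there are $\la,\la'$ over the same lattice point with $F^\la\ne F^{\la'}$. They give the required two metrics.
\end{proof}

\subsection{Non-rescaled distribution functions}
The results above also give exact asymptotics below the peak scale. If $M$ is smooth and $t>0$ is fixed, \eqref{unif} gives, uniformly in $\al$,
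\[
D_\al(t)=\Pi_\al^{-1}\,\Phi_k\big(\log(\Pi_\al/t)\big)\left[1+O\Big(\frac{\log N}N\Big)\right],
\]
with $\Pi_\al$ given by \eqref{peak}.

For general $M$, let $\al_N/N\to x\in P$, and let $\tau_N\to0$ be any positive sequence. Apply Proposition \ref{limit} to the models $f_N/\tau_N$, and use \eqref{sand}. Along a subsequence,
\[
D_{\al_N}\big(\Pi_{\al_N}e^{-N\tau_N}\big)\sim\tau_N^m\Delta_N^{1/2}\,\frac{(2\pi)^{(m-r)/2}}{\Gamma(\frac{m-r}2+1)}\sum_j\int_{\{g_j<1\}}(1-g_j)^{(m-r)/2}\det g_j''\,dh .
\]
Here $r$, $\Delta_N$ and $g_j$ are the data of $f_N/\tau_N$. The vector $k$ in \eqref{bubble} need not be integral, and we assert only $\inf g_j\ge0$. The choice $N\tau_N=\log(\Pi_{\al_N}/t)$ gives $D_{\al_N}(t)$.

Finally, $V(x,t)$ is continuous on $P\times(0,\infty)$ by dominated convergence, and $\log\Pi_\al=O(\log N)$. Hence $D_{\al_N}(e^{-Nt})\to V(x,t)$ whenever $\al_N/N\to x$. Thus the tail law of \cite{STZ} also holds without any hypothesis on the variety or on the rate of convergence.

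\end{document}
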